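# A short proof of Fougeron's ergodicity and maximal entropy theorem for simplicial systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fougeron proved that a quickly escaping simplicial system has a unique ergodic invariant measure equivalent to Lebesgue measure, and that this measure induces the unique measure of maximal entropy of the canonical suspension. We give a short proof that uses neither tail estimates nor the thermodynamic formalism of countable Markov shifts. The invariant density is the residue of a Poincaré series, and unfolding the series shows that the suspension has finite volume. One lemma on conformal measures then gives ergodicity and, with Jensen's inequality, uniqueness of the measure of maximal entropy. We also give a short proof of Fougeron's graph criterion for quick escape.

## 1. Setting and statements

**The induction.** Let $A=\{1,\dots,N\}$ with $N\ge2$. Put $C=(0,\infty)^N$, $|x|=\sum_a x_a$ and $\Delta=\{x\in C:|x|=1\}$.

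A *simplicial system* is a finite directed graph $G$, with vertex set $V$, whose edges are labelled by $A$. The edges leaving a vertex $u$ have distinct labels, which form a nonempty set $A_u$. Along an edge $e:u\to v$ with label $a$, the letter $a$ *loses* and the other letters of $A_u$ *win*. Put
$$M_e=I+\sum_{b\in A_u\setminus\{a\}}E_{ba},\qquad M_\gamma=M_{e_1}\cdots M_{e_n}\quad\text{for a path }\gamma=e_1\cdots e_n,$$
where the $E_{ba}$ are the matrix units. These matrices have determinant $1$.

The cones $M_eC$, for $e$ leaving $u$, partition $C$ up to hyperplanes. The map $F(u,M_ey)=(v,y)$ on $V\times C$ subtracts the losing coordinate from the winning ones. The *win-lose induction* $T$ is its projectivization, acting on $\Omega=V\times\Delta$. Let $m$ be Lebesgue measure on $\Omega$, with mass $1$ on each $\Delta_v=\{v\}\times\Delta$.

We usually omit the vertex of a point. If $\gamma:u\to v$ and $y$ lies over $v$, then $M_\gamma y$ and $\gamma\cdot y=M_\gamma y/|M_\gamma y|$ lie over $u$. The *cylinder* of $\gamma$ is $[\gamma]=\gamma\cdot\Delta_v$. A sum over $e\to y$ or $\gamma\to y$ runs over the edges or paths ending at the vertex of $y$. The empty path is allowed.

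**The suspension.** The roof function is $r(z)=-\log|Fz|\ge0$ for $z\in\Omega$. The *canonical suspension* is the semiflow $\psi_t$ on
$$X=\{(z,t):z\in\Omega,\ 0\le t<r(z)\}$$
that increases $t$ at unit speed and identifies $(z,r(z))$ with $(Tz,0)$. Invariant measures are Borel measures carried by the points whose orbit is defined for all positive times. The entropy $h$ of an invariant probability is that of $\psi_1$.

**The random walk.** For a row vector $q\in C$, let $P^v_q$ be the law of a point $x$ over $v$ with density $(\prod_aq_a)e^{-qx}$. Let $\gamma_n$ be the path followed by $x$ in $n$ steps, and let $v_n$ be its endpoint. Put $x_n=F^nx$ and $q_n=qM_{\gamma_n}$. Since $\det M_\gamma=1$,
$$q_nx_n=qx,\qquad P^v_q(\gamma)=\prod_a\frac{q_a}{(qM_\gamma)_a},\tag{1}$$
and the conditional law of $x_n$ given $\gamma_n$ is $P^{v_n}_{q_n}$. Thus $(v_n,q_n)$ is a Markov chain with the following rule:
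$$\text{label }a\in A_v\text{ is chosen with probability }\frac{q_a}{\sum_{b\in A_v}q_b},\text{ and }q_a\text{ becomes }\sum_{b\in A_v}q_b.\tag{2}$$
The coordinates of $q_n$ never decrease, and $\max q_{n+1}\le N\max q_n$. For $q=\mathbf 1=(1,\dots,1)$, the law of $x/|x|$ is $m|_{\Delta_v}$.

For $\emptyset\ne L\subsetneq A$ and $\tau>1$, put
$$\sigma_L=\inf\{n\ge0:\max_{A\setminus L}q_n\ge\min_Lq_n\},\qquad J_\tau=\inf\{n\ge0:\max q_n\ge\tau\max q\}.$$
The system is *quickly escaping* if for every such $L$ and every $K>1$ there are $\tau>1$ and $\delta>0$ such that
$$P^v_q(\sigma_L\le J_\tau)>\delta\qquad\text{for all }v\text{ and all }q\text{ with }\max q<K\min_Lq .$$

Call $v$ *branching* if $|A_v|\ge2$.

**Theorem A** ([F, Theorem 1.1]). *Let $G$ be quickly escaping and strongly connected, with at least one branching vertex.*

1. *$T$ has a conservative ergodic $\sigma$-finite invariant measure $\mu$ equivalent to $m$. Every $\sigma$-finite invariant measure absolutely continuous with respect to $m$ is a multiple of $\mu$.*
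2. *We have $\int r\,d\mu<\infty$, and the $\psi$-invariant probability $\hat\mu=(\mu\otimes dt)/\int r\,d\mu$ has entropy $N$. Every other $\psi$-invariant probability has entropy less than $N$.*

Strong connectivity and branching are implicit in the statement in [F] and are assumed in its proof (§3.1 there). They cannot be dropped, as two disjoint copies of a system or a single cycle show. The measure $\mu$ may be infinite, as it is for the subtractive Euclidean algorithm.

Let $G_L$ be obtained from $G$ by deleting, at each vertex $v$ with $A_v\cap L\neq\emptyset$, the outgoing edges not labelled in $L$.

**Theorem B** ([F, Theorem 1.2]). *Suppose that for every $\emptyset\ne L\subsetneq A$ and every strongly connected component $\mathcal C$ of $G_L$, one of the following holds:*

- *$|A_v\cap L|\le1$ for all $v\in\mathcal C$;*
- *from every vertex of $\mathcal C$, some path labelled in $L$ leaves $\mathcal C$.*

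*Then $G$ is quickly escaping.*

Fougeron's *non-degenerating* systems satisfy this hypothesis and one more, which we do not need.

## 2. Previous work and what is new

For Rauzy–Veech induction, ergodicity and finiteness of the volume go back to Masur [Ma] and Veech [Ve]. The probabilistic approach is due to Kerckhoff [Ke]. Avila, Gouëzel and Yoccoz [AGY] proved exponential tails for the return times. Bufetov and Gurevich [BG] proved uniqueness of the measure of maximal entropy, using the Buzzi–Sarig theorem [BS].

The only proof of Theorems A and B that I know is Fougeron's [F]. Mercat [Me] and Siukaev [Si] compute invariant densities for particular systems, and [Si] invokes [F] for ergodicity and uniqueness.

Fougeron induces on the cylinder of a positive matrix to obtain a countable full shift. He proves exponential tails, Hölder and distortion estimates, and finiteness of the pressure. He then applies an existence theorem for invariant densities of Markov maps, Sarig's theorem on Gibbs measures [Sa], the variational principle, and [BS].

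The proof below needs none of those steps. Its new features are these.

- **Existence and finite volume come from one computation** (§5). We apply Patterson's idea [Pa] of normalizing a Poincaré series at its critical exponent.
- **Ergodicity and uniqueness of the maximal measure come from one lemma** (§6), a form of Knopp's argument [Kn].
- **The entropy bound is Jensen's inequality** (§7), as in Ledrappier's treatment of $g$-measures [Le]. A version of Rokhlin's formula without a generator makes it apply to every invariant probability. This includes measures that never visit the cylinder of a positive matrix, which the induced shift of [F] does not see.
- **Theorem B follows from one induction** (§8). We do not need the intermediate result of [F] that every letter wins and loses almost surely.

As a by-product we get a formula for the density (§9). The preparatory §4 follows [Ke], [AGY, Appendix A] and [F], and is proved in full.

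## 3. Classical tools

We use the following general facts, along with basic measure theory and the elementary properties of entropy.

**(T1) Lévy's zero–one law.** Let $W$ be an event determined by the infinite path. If $P(W\mid\gamma_n)\ge c>0$ for all large $n$, then $P(W)=1$.

**(T2) Birkhoff's contraction theorem** [Bi]. The maps $y\mapsto\gamma\cdot y$ do not expand the Hilbert metric
$$D(x,y)=\log\max_{a,b}\frac{x_ay_b}{x_by_a}$$
on $\Delta$. If $M_\gamma$ has positive entries, the map has bounded image and Lipschitz constant less than $1$.

**(T3) Recurrence** [Aa, §§1.1, 1.5]. Let $\nu$ be $\sigma$-finite and $T$-invariant. If $\sum_nf\circ T^n=\infty$ a.e. for some $0\le f\in L^1(\nu)$, then $\nu$ is conservative.

Suppose that $\nu$ is conservative and ergodic. Then every $\sigma$-finite invariant measure absolutely continuous with respect to $\nu$ is a multiple of $\nu$. If $0<\nu(Y)<\infty$, the first return map $S$ to $Y$ preserves $\nu|_Y$, and Kac's formula holds:
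$$\int f\,d\nu=\int_Yf_Y\,d\nu\qquad(f\ge0).$$
Here $f_Y(z)=\sum_{0\le k<n}f(T^kz)$, where $n$ is the return time of $z$.

**(T4) Suspensions** [AK, Ab]. The ergodic $\psi$-invariant probabilities are the measures $\hat\nu=\nu\otimes dt$, where $\nu$ is $\sigma$-finite, $T$-invariant, conservative and ergodic, and $\int r\,d\nu=1$. If $\nu(Y)>0$ and $\inf_Yr>0$, Abramov's formula reads
$$h(\hat\nu)=\nu(Y)\,h\big(S,\nu|_Y/\nu(Y)\big).$$
These are the usual statements for a roof bounded below, applied in the natural extension to a cross-section $Y\times\{0\}$ with roof $r_Y$. Kac's formula recovers $\nu$ from $\nu|_Y$. See also [IJT, §2].

The entropy of any invariant probability is the average of the entropies of its ergodic components [Ro, §9].

## 4. Balanced cylinders

Except in §8, we assume the hypotheses of Theorem A. Every path meets a branching vertex within $|V|-1$ steps. Hence $\max q_n\to\infty$ along every infinite path.

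**Lemma 1.** *There are $K>1$ and $\delta>0$ such that, from any state $(v,q)$, with probability at least $\delta$ some $n$ satisfies*
$$\max q\le\min q_n\le\max q_n<K\max q.$$

*Proof.* Scale so that $\max q=1$. For $1\le k\le N$ we find constants $K_k$ and $\delta_k>0$ such that, with probability at least $\delta_k$, at some time $k$ coordinates are at least $1$ and all coordinates are less than $K_k$.

For $k=1$, take time $0$ and $K_1=2$. Given the claim for $k<N$, stop at the first such time and let $L$ index $k$ coordinates that are at least $1$. Restart the chain and apply quick escape with $L$ and $K_k$. With probability bounded below, $\sigma_L\le J_\tau<\infty$. At time $\sigma_L$, a further coordinate is at least $1$ and all are less than $N\tau K_k$. There are finitely many $L$, so the constants can be chosen uniformly. ∎

Fix these $K$ and $\delta$. Call $q$ *balanced* if $\max q\le K\min q$. Call $\gamma$ and $[\gamma]$ *balanced* if $\mathbf 1M_\gamma$ is.

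**Lemma 2.** *From any state, almost surely $q_n$ is balanced infinitely often, $x_n\to0$, and $\operatorname{diam}[\gamma_n]\to0$.*

*Proof.* The first assertion follows from Lemma 1 and (T1). It implies $\min q_n\to\infty$, so $x_n\to0$ by (1).

We claim that for every $\emptyset\ne L\subsetneq A$, some $A_v$ meets both $L$ and $A\setminus L$. Suppose not, and start with $q=1$ on $L$ and $q=\varepsilon<1$ off $L$. By (2), neither the law of the path nor the $L$-coordinates of $q_n$ depend on $\varepsilon$. The other coordinates are at most $\varepsilon N^n$, so the time in Lemma 1 is at least $\log_N(1/\varepsilon)$. Letting $\varepsilon\to0$, we see that the $L$-coordinates stay below $K$ forever with probability at least $\delta$. This contradicts $\min q_n\to\infty$.

Now suppose that a row of some $M_\gamma$ has support $L\neq A$. Extend $\gamma$ to a vertex given by the claim, and leave it by an edge labelled outside $L$. The support of that row grows, and no entry of the matrix decreases. Repeating this gives a path $w$ such that $M_w$ has positive entries.

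From a balanced state, any given path of length $\ell$ has probability at least $(KN^\ell)^{-N}$, by (1). By Lemma 1 and strong connectivity, the probability of eventually following $w$ is therefore bounded below over all states. By (T1), $w$ almost surely occurs infinitely often. Then $\operatorname{diam}[\gamma_n]\to0$ by (T2). ∎

## 5. The invariant density

Use polar coordinates $x=e^tz$ on $V\times C$, with $z\in\Omega$, and normalize Lebesgue measure so that $dx=e^{Nt}\,dm(z)\,dt$. In these coordinates
$$X=\{x:|x|\ge1>|Fx|\}.$$
For $N<s\le N+1$ and $y\in V\times C$, define the Poincaré series
$$Z_s(y)=\sum_{\gamma\to y}|M_\gamma y|^{-s}=\sum_{n\ge0}\ \sum_{F^nx=y}|x|^{-s}.$$

**Lemma 3.** *Every sequence $s\downarrow N$ has a subsequence along which $(s-N)Z_s$ converges locally uniformly. The limit $\phi$ is positive, continuous and homogeneous of degree $-N$, and*
$$\phi(y)=\sum_{e\to y}\phi(M_ey),\qquad\int_X\phi\,dx\le|V|.\tag{3}$$

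*Proof.* **Upper bound.** The norm does not increase along an $F$-orbit, so an orbit meets $X$ at most once. Thus the sets $F^{-n}X$ are disjoint subsets of $\{|x|\ge1\}$. Each branch of $F$ preserves volume, so
$$\int_XZ_s\,dx=\sum_{n\ge0}\int_{F^{-n}X}|x|^{-s}\,dx\le\int_{|x|\ge1}|x|^{-s}\,dx=\frac{|V|}{s-N}.\tag{4}$$

**Lower bound.** Put $R=NK$ and let $k\ge0$. Start from $q=\mathbf 1$ and apply Lemma 1 at the first time that $\max q_n\ge R^k$. With probability at least $\delta$, all coordinates of some $q_n$ lie in $[R^k,R^{k+1})$.

By (1), each finite path ending with such a vector has probability at most $R^{-kN}$. So there are at least $\delta R^{kN}$ such paths. Each satisfies $|M_\gamma y|<R^{k+1}$ for $y\in\Delta$. Therefore
$$\sum_{v\in V}Z_s(v,y)\ge\sum_{k\ge0}\delta R^{kN-(k+1)s}\ge\frac{\delta R^{-s}}{(s-N)\log R}\qquad(y\in\Delta).\tag{5}$$

**The limit.** Splitting off the last edge of a path gives
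$$Z_s(y)=|y|^{-s}+\sum_{e\to y}Z_s(M_ey).\tag{6}$$
Since the matrices are nonnegative, points over the same vertex satisfy
$$Z_s(y')\le\lambda^sZ_s(y)\quad\text{if }y\le\lambda y'\text{ coordinatewise}.\tag{7}$$

The set $X$ has interior over a branching vertex. By (4) and (7), the functions $(s-N)Z_s$ are locally uniformly bounded over that vertex. By (6), (7) and strong connectivity, the same holds over every vertex. They are then equicontinuous by (7), and Arzelà–Ascoli gives a continuous limit $\phi$, homogeneous of degree $-N$.

The two statements in (3) follow from (6), and from (4) with Fatou's lemma. By (5), $\phi$ is positive somewhere, hence over a whole vertex by (7). By (3) and strong connectivity, it is positive everywhere. ∎

Put $\mu=\phi\,m$. By homogeneity $\phi\,dx=d\mu\,dt$, so $\int r\,d\mu\le|V|$.

For an edge $e$ ending at $v$ and $y\in\Delta_v$, put $g_e(y)=\phi(M_ey)/\phi(y)$. The Jacobian of $y\mapsto e\cdot y$ is $|M_ey|^{-N}$. Hence, for Borel $B\subset\Delta_v$,
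$$\mu(e\cdot B)=\int_Bg_e\,d\mu,\qquad\sum_{e\to y}g_e(y)=1.\tag{8}$$
So $\mu$ is $T$-invariant. By Lemma 2, $\sum_{k<n}r(T^kz)=-\log|F^nz|\to\infty$ almost everywhere. So $\mu$ is conservative, by (T3).

## 6. Conformal measures and ergodicity

Call a locally finite Borel measure $\rho$ on $\Omega$ *conformal* if
$$\rho(e\cdot B)=\int_B|M_ey|^{-N}\,d\rho(y)$$
for every edge $e:u\to v$ and every Borel $B\subset\Delta_v$. The same identity then holds for paths. The measure $m$ is conformal.

**Lemma 4.** *A nonzero conformal measure $\rho$ satisfies $\rho\ge c\,m$ for some $c>0$.*

*Proof.* By conformality and strong connectivity, there is $b>0$ with $\rho(\Delta_v)\ge b$ for all $v$. If $\gamma$ is balanced and $q=\mathbf 1M_\gamma$, then
$$\rho([\gamma])\ge b\,(\max q)^{-N}\ge\frac{bK^{-N}}{\prod_aq_a}=bK^{-N}m([\gamma]).$$
Let $U$ be open. By Lemma 2, $m$-almost every point of $U$ lies in a balanced cylinder contained in $U$. The maximal such cylinders are disjoint, so $\rho(U)\ge bK^{-N}m(U)$. Outer regularity of $\rho$ extends this to all Borel sets. ∎

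If $B$ is $T$-invariant and $m(B)>0$, then $m|_B$ is conformal. Lemma 4 gives $m(\Omega\setminus B)=0$. Thus $\mu$ is ergodic, and its uniqueness follows from (T3). **This proves Theorem A(1).**

## 7. Entropy

For an arbitrary invariant measure, the path of a point need not determine the point. We therefore use a version of Rokhlin's formula that requires no generator.

**Lemma 5.** *Let $S$ preserve a probability $\pi$ on a compact metric space $(Y,D)$ with Borel $\sigma$-algebra $\mathcal B$. Let $\xi$ be a countable partition of finite entropy such that $D(z,z')\le D(Sz,Sz')$ whenever $z,z'$ lie in the same atom. Then $h(S,\pi)=H(\xi\mid S^{-1}\mathcal B)$.*

*Proof.* Put $h_0=H(\xi\mid S^{-1}\mathcal B)$. We have $h(S,\pi)\ge H(\xi\mid\bigvee_{n\ge1}S^{-n}\xi)\ge h_0$.

For the reverse inequality, fix a finite partition $\eta$. As the mesh of a countable partition $\zeta$ tends to $0$, we have $E(f\mid\zeta)\to f$ in $L^1$. This is clear for continuous $f$, and follows by density for all $f\in L^1$. Consequently
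$$H(\eta\mid\zeta)\to0,\qquad H(\xi\mid S^{-1}\zeta)\to h_0.$$
To see the second limit, write $\pi(B\mid S^{-1}\mathcal B)=f_B\circ S$ for $B\in\xi$, so that $\pi(B\mid S^{-1}\zeta)=E(f_B\mid\zeta)\circ S$. The contribution of each $B$ to the entropy converges, and it is dominated by the summable quantity $-\pi(B)\log\pi(B)$.

Given $\varepsilon>0$, choose a finite partition $\zeta_0$ so fine that every $\zeta$ of no larger mesh satisfies $H(\eta\mid\zeta)<\varepsilon$ and $H(\xi\mid S^{-1}\zeta)<h_0+\varepsilon$. Put $\zeta_{n+1}=\xi\vee S^{-1}\zeta_n$. By hypothesis the meshes do not increase, so
$$H(\zeta_n)\le H(\zeta_0)+n(h_0+\varepsilon).$$
For $k\le n$, the partition $\zeta_n$ refines $S^{-k}\zeta_{n-k}$, so $H(S^{-k}\eta\mid\zeta_n)<\varepsilon$. Hence
$$H\Big(\bigvee_{k<n}S^{-k}\eta\Big)\le H(\zeta_0)+n(h_0+2\varepsilon).$$
Divide by $n$, let $n\to\infty$, and then let $\varepsilon\to0$. ∎

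**Proof of Theorem A(2).** By (T4), $\hat\mu$ is an ergodic invariant probability, and it suffices to compare it with the ergodic ones. Let $\hat\nu=\nu\otimes dt$ be ergodic, with $\int r\,d\nu=1$.

Over a branching vertex we have $r(z)\ge\min_az_a$. Hence $\sum_{k<|V|}r(T^kz)\ge\min_az_a$ over every vertex. Integrating shows that $\nu$ is locally finite.

Since $\nu$ is invariant, the Radon–Nikodym theorem gives functions $p_e\ge0$ with
$$\nu(e\cdot B)=\int_Bp_e\,d\nu,\qquad\sum_{e\to y}p_e(y)=1\quad\nu\text{-a.e.}$$
For $z\in[e]$, put $p(z)=p_e(Tz)$ and $g(z)=g_e(Tz)$. We claim that
$$h(\hat\nu)=\int-\log p\;d\nu,\qquad N=\int-\log g\;d\nu.\tag{9}$$

Choose a compact set $Y$ over a branching vertex with $\nu(Y)>0$. Let $S$ be the first return map to $Y$, let $\pi=\nu|_Y/\nu(Y)$, and let $\xi=\{\xi_\gamma\}$ be the partition of $Y$ according to the return path $\gamma$.

Choose $y_0\in C$ over the same vertex, coordinatewise below all points of $Y$. On $\xi_\gamma$ we have $r_Y(z)=\log|M_\gamma Sz|\ge\log|M_\gamma y_0|$. Jensen's inequality with the weights $|M_\gamma y_0|^{-N-1}$ gives
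$$H(\xi)\le\log Z_{N+1}(y_0)+(N+1)\int r_Y\,d\pi<\infty.$$
By (T2), Lemma 5 now applies with the Hilbert metric.

By the chain rule for Radon–Nikodym derivatives, the conditional probability of the atom of $z$, given $Sz$, is $\prod_{k<n}p(T^kz)$, where $n$ is the return time. Abramov's formula, Lemma 5 and Kac's formula therefore give
$$h(\hat\nu)=\nu(Y)\,H(\xi\mid S^{-1}\mathcal B)=\int_Y(-\log p)_Y\,d\nu=\int-\log p\;d\nu.$$

Next, homogeneity of $\phi$ gives $0\le-\log g=Nr+\log\phi\circ T-\log\phi$. Since $\log\phi$ is bounded on $Y$, Kac's formula gives
$$\int-\log g\;d\nu=\int_Y\big(Nr_Y+\log\phi\circ S-\log\phi\big)\,d\nu=N.$$
This proves (9).

For $\nu$-almost every $y$, both $(p_e(y))_{e\to y}$ and $(g_e(y))_{e\to y}$ are probability vectors. By (9) and Jensen's inequality,
$$h(\hat\nu)=\int-\sum_{e\to y}p_e\log p_e\;d\nu(y)\ \le\ \int-\sum_{e\to y}p_e\log g_e\;d\nu(y)=N.$$
Equality holds if and only if $p_e=g_e$ holds $\nu$-a.e. for every $e$. In particular $h(\hat\mu)=N$, by (8).

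Conversely, suppose that equality holds, and put $\rho=\nu/\phi$. This measure is locally finite, and
$$\rho(e\cdot B)=\int_B\frac{g_e(y)}{\phi(e\cdot y)}\,d\nu(y)=\int_B|M_ey|^{-N}\,d\rho(y).$$
So $\rho$ is conformal, and Lemma 4 gives $\nu\ge c\mu$. The invariant probability $\hat\mu$ is thus absolutely continuous with respect to the ergodic probability $\hat\nu$. Hence $\hat\nu=\hat\mu$. ∎

## 8. Proof of Theorem B

This section uses only (1) and (2). Fix $L$ and write $\sigma=\sigma_L$.

If $n<\sigma$, the largest coordinate of $q_n$ is indexed by $L$. Moreover $\gamma_n$ lies in $G_L$, because an edge outside $G_L$ adds an $L$-coordinate of $q$ to a coordinate outside $L$.

Call $v$ *good* if for every $K>1$ there are $\tau>1$ and $\delta>0$ such that
$$P^v_q(\max q_n<\tau\text{ for all }n<\sigma)>\delta\qquad\text{whenever }\min_Lq\ge1\text{ and }\max q\le K.$$
By scaling, it suffices to show that every vertex is good. The condition $\min_Lq\ge1$ is preserved by the chain.

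Call $v$ *contested* if $|A_v\cap L|\ge2$. Let $j(v)$ be the number of vertices reachable from $v$ in $G_L$, including $v$. We use induction on $j$, assuming that all vertices with $j(v)<j$ are good.

**Contested vertices with $j(v)=j$.** By hypothesis, a path labelled in $L$ leads from $v$ out of its component. We may take its length to be at most $|V|$. Its endpoint $v'$ has $j(v')<j$, so it is good. By (2), the path has probability at least $(KN^{|V|})^{-|V|}$, and at its end all coordinates are at most $KN^{|V|}$. By the Markov property, $v$ is good.

**Arbitrary vertices with $j(v)=j$.** Let $\kappa\le\infty$ be the first time at a contested vertex. Consider the event
$$W=\{\max q_n\le2NK\text{ for all }n\text{ with }n\le\kappa\text{ and }n<\sigma\}.$$
For such $n$, all edges of $\gamma_n$ lie in $G_L$ and leave uncontested vertices. So no letter of $L$ has won, and $(x_n)_a=x_a$ for $a\in L$. By (1),
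$$(q_n)_a\,x_a\le q_nx_n=qx\qquad(a\in L).$$
This is a pathwise form of Kerckhoff's lemma [Ke].

The variables $q_bx_b$ are independent standard exponentials. With probability $c=(e^{-1}-e^{-2})^N$ they all lie in $[1,2]$. In that case $(q_n)_a\le2N/x_a\le2Nq_a\le2NK$ for $a\in L$. Hence $P_q^v(W)\ge c$.

The event $W$ depends only on the path up to time $\min(\kappa,\sigma)$. On $W\cap\{\sigma\le\kappa\}$, the required bound already holds for any $\tau>2NK$. On $W\cap\{\kappa<\sigma\}$, the vertex $v_\kappa$ is contested and satisfies $j(v_\kappa)\le j$, so it is good, and $\max q_\kappa\le2NK$. The Markov property at time $\kappa$ shows that $v$ is good. ∎

## 9. A formula for the density

The following by-product is not needed above.

**Proposition C.** *Under the hypotheses of Theorem A, the invariant density, normalized by $\int r\,d\mu=|V|$, is the locally uniform limit*
$$\phi(y)=\lim_{s\downarrow N}\,(s-N)\sum_{\gamma\to y}|M_\gamma y|^{-s}.$$

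*Proof.* Let $\phi$ be any limit in Lemma 3, and let $B\subset X$ be a compact subset of $V\times C$ of positive volume. Unfolding as in (4) gives
$$(s-N)\int_BZ_s\,dx=\int_\Omega(s-N)\int_0^\infty e^{-(s-N)t}\,1_B(\psi_t(z,0))\,dt\,dm(z).$$
By the ergodic theorem and bounded convergence, the right side tends to $|V|\,\hat\mu(B)$. Along the chosen subsequence, the left side tends to $\hat\mu(B)\int r\,d\mu$. Hence $\int r\,d\mu=|V|$. By Theorem A(1), all subsequential limits coincide. ∎
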